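\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ev}{\bar 0}
\newcommand{\od}{\bar 1}
\newcommand{\CO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Adm}{\operatorname{Adm}}
\newenvironment{stmt}[1]{{\bf #1.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[Restriction to the even part]{Restriction to the even part and
Arakawa's Theorem for $\osp(1|2\ell)^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik and Serganova proved that the simple affine vertex superalgebra of
$\osp(1|2\ell)$ at an admissible level is rational in the category $\CO$,
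and they described its simple modules. We give a short proof. As in the
original argument, the statement is reduced to Arakawa's Theorem for the even
part. The reduction now rests on locality and on a comparison of coefficients
in two characters.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this note is to give a short proof of the following result of
M.~Gorelik and V.~Serganova (\cite{GS}, Thm.~5.3; we follow the numbering of
the arXiv version). Let $\fg=\osp(1|2\ell)^{(1)}$ and let $k$ be an admissible
level. Then the modules in the category $\CO$ over the simple vertex
superalgebra $V_k(\fg)$ are completely reducible. There are finitely many
simple ones, namely the modules $L(\lambda)$ such that $\lambda$ is admissible
of level $k$ and its integral root system is isomorphic to that of
$k\Lambda_0$.

For affine Lie algebras this statement was conjectured by Adamovi\'c and
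Milas~\cite{AM} and proved by Arakawa~\cite{A}. The case of $\osp(1|2)$ was
treated by Wood~\cite{W}. Ordinary $V_k(\fg)$-modules were later studied
in~\cite{CGL} by means of tensor categories, and admissible modules over more
general superalgebras in~\cite{GK3}.

The proof in~\cite{GS} compares $\fg$ with its even part
$\fg_{\ev}=\mathfrak{sp}_{2\ell}^{(1)}$ and applies Arakawa's Theorem to
$\fg_{\ev}$. The comparison occupies Sections 2--4 of that paper. Chains of
Enright functors are used there to detect the skew-invariance of characters
(the snowflake property). This leads to a character formula, to generators of
the maximal submodule of a Verma module, and finally to the fact that the
maximal ideal of $V^k(\fg)$ is generated by the maximal ideal $I_{\ev}$ of
$V^k(\fg_{\ev})$.

We keep the plan of reducing to $\fg_{\ev}$, but replace all these steps by two
elementary facts. First, certain coefficients of the character numerator of a
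highest weight module do not change upon restriction to $\fg_{\ev}$
(Lemma~\ref{coeff}). Hence, for admissible $\lambda$, the Verma
$\fg_{\ev}$-module $M_{\ev}(\lambda)$ is a direct summand of $M(\lambda)$.
Second, the subspace $I_{\ev}\cdot M(\lambda)$ is stable under the whole of
$\fg$ (Lemma~\ref{local}). Together they show that $I_{\ev}$ annihilates
$L(\lambda)$, with no information on the maximal submodule of $M(\lambda)$. The
converse also comes from Lemma~\ref{coeff}. The statement on the maximal ideal
is then a consequence of complete reducibility.

Both facts have well-known models. The proof of Lemma~\ref{coeff} is the
argument behind Jantzen's translation principle~\cite{J}, which Kac and
Wakimoto applied to admissible modules in~\cite{KW1}. Restriction to the even
part followed by projection to a block was used for finite-dimensional
superalgebras by Penkov and Serganova~\cite{PS} and by Gorelik~\cite{G}.
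Lemma~\ref{local} is a standard use of locality, cf.~\cite{LL}, Sect.~4.5.

Section~\ref{prelim} recalls the facts that we need on affine Weyl groups and on
linkage in the category $\CO$. Section~\ref{restr} deals with restriction to
$\fg_{\ev}$, and the theorem is proved in Section~\ref{arakawa}. Arakawa's
Theorem for the Lie algebra $\fg_{\ev}$ is quoted, exactly as in~\cite{GS}. No
result proved in~\cite{GS} is used.

\section{The Lie superalgebra $\osp(1|2\ell)^{(1)}$}\label{prelim}

\subsection{Roots}\label{roots}
Let $\dot\fg=\osp(1|2\ell)$ and
$\fg=\dot\fg[t,t^{-1}]\oplus\CC K\oplus\CC d$. The algebras $\fg$ and
$\fg_{\ev}=\mathfrak{sp}_{2\ell}^{(1)}$ have a common Cartan subalgebra $\fh$.
The space $\fh^*$ has a basis $\eps_1,\dots,\eps_\ell,\delta,\Lambda_0$, with
$(\eps_i|\eps_i)=\frac12$, $(\Lambda_0|\delta)=1$ and all other products of
basis vectors equal to zero. The \emph{level} of $\xi\in\fh^*$ is
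$(\xi|\delta)$. The odd roots are $\pm\eps_i+n\delta$ with $n\in\ZZ$; they have
multiplicity one. We fix the base
$$\Sigma=\{\delta-2\eps_1,\ \eps_1-\eps_2,\ \dots,\
\eps_{\ell-1}-\eps_\ell,\ \eps_\ell\}$$
of $\fg$. Replacing $\eps_\ell$ by $2\eps_\ell$ gives a base $\Pi$ of
$\fg_{\ev}$. Let $W$ be the Weyl group, generated by the reflections $r_\alpha$
with $\alpha\in\Pi$. We write $\eta\le\xi$ if $\xi-\eta\in\RR_{\ge0}\Sigma$.

\subsection{Weyl vectors}\label{weyl}
Choose $\rho_{\ev}\in\fh^*$ with $\rho_{\ev}(\alpha^\vee)=1$ for
$\alpha\in\Pi$, and set
$$\sigma:=\tfrac12(\Lambda_0+\eps_1+\dots+\eps_\ell),\qquad
\rho:=\rho_{\ev}-\sigma .$$
One has $(\sigma|\eps_\ell)=\frac14$, and $\sigma$ is orthogonal to the other
elements of $\Sigma$. Therefore $\rho$ is a Weyl vector for $\fg$, and
\begin{equation}\label{sigmadom}
(\sigma|\alpha)\ge0\quad\text{for every positive root }\alpha .
\end{equation}

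\subsection{Admissible weights}\label{adm}
For $\lambda\in\fh^*$ let $\Delta(\lambda)$ be the set of real roots $\alpha$
of $\fg_{\ev}$ with $\lambda(\alpha^\vee)\in\ZZ$. This root system depends only
on the coset $\lambda+\ZZ\Sigma$. We denote its positive part, its base and its
Weyl group by $\Delta(\lambda)^+$, $\Pi(\lambda)$ and $W(\lambda)$.

\subsubsection{}
{\bf Definition.}
A weight $\lambda$ is \emph{admissible} if $\QQ\Delta(\lambda)=\QQ\Sigma$ and
$(\lambda+\rho|\alpha)>0$ for all $\alpha\in\Pi(\lambda)$ (equivalently, for
all $\alpha\in\Delta(\lambda)^+$). It is \emph{$\fg_{\ev}$-admissible} if the
same holds with $\rho_{\ev}$ in place of $\rho$. A level $k$ is
\emph{admissible} if $k\Lambda_0$ is admissible.

\subsubsection{}\label{Adm}
From now on $k$ is a fixed admissible level, and all modules have level $k$.
Let $\Adm$ (resp., $\Adm_{\ev}$) be the set of admissible (resp.,
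$\fg_{\ev}$-admissible) weights $\lambda$ of level $k$ such that the root
systems $\Delta(\lambda)$ and $\Delta(k\Lambda_0)$ are isomorphic.
By~(\ref{sigmadom}),
$$k\Lambda_0\in\Adm\subset\Adm_{\ev}.$$
In particular, $k$ is an admissible level for $\fg_{\ev}$.

Since $\Delta(k\Lambda_0)$ spans $\QQ\Sigma$, the number $k$ is rational. If
$b$ is its denominator, then $b\delta\pm2\eps_1\in\Delta(k\Lambda_0)^+$. Adding
the two corresponding inequalities gives $(k\Lambda_0+\rho|\delta)>0$. Thus,
for any $\lambda$ of level $k$, both $\lambda+\rho$ and $\lambda+\rho_{\ev}$
have positive level. In particular, $k$ is non-critical for $\fg$ and for
$\fg_{\ev}$.

\subsubsection{Dominant weights}\label{dominant}
Take $\lambda\in\Adm_{\ev}$. Then $\Pi(\lambda)$ consists of $\ell+1$ linearly
independent roots and has affine type (\cite{KW2}; see also~\cite{A}, Sect.~3).
With $\lambda$ understood, we call $\xi\in\fh^*$ \emph{dominant} if
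$(\xi|\alpha)\ge0$ for all $\alpha\in\Pi(\lambda)$. Propositions 3.12 and 5.8
of~\cite{K} give the following.

\smallskip
\noindent(D) \emph{Let $\xi$ have positive level and real products with all
roots. Then $W(\lambda)\xi$ contains exactly one dominant weight $\Lambda$. One
has $w\Lambda\le\Lambda$ for all $w\in W(\lambda)$, and the stabilizer of
$\Lambda$ in $W(\lambda)$ is generated by the $r_\beta$ with
$\beta\in\Pi(\lambda)$ and $(\Lambda|\beta)=0$.}
\smallskip

This applies to $\xi=\lambda+\rho$, since $\Delta(\lambda)$ spans $\QQ\Sigma$.

\subsection{The category $\CO$}\label{catO}
A $\fg$-module lies in $\CO$ if it is a direct sum of finite-dimensional weight
spaces and its weights belong to finitely many sets
$\lambda_i-\ZZ_{\ge0}\Sigma$. Its restriction to $\fg_{\ev}$ then lies in the
category $\CO$ of $\fg_{\ev}$. Modules are considered up to parity change. Let
$M(\lambda),L(\lambda)$ be the Verma and the simple $\fg$-module of highest
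weight $\lambda$, and let $M_{\ev}(\lambda),L_{\ev}(\lambda)$ be their analogues
for $\fg_{\ev}$. Set
$$R_{\ev}:=\prod_{\alpha>0\text{ even}}(1-e^{-\alpha})^{\dim\fg_\alpha},\qquad
R_{\od}:=\prod_{\gamma>0\text{ odd}}(1+e^{-\gamma}).$$
The \emph{numerators} of the character of $N$ over $\fg$ and over $\fg_{\ev}$
are
$$\chi(N):=e^{\rho}R_{\ev}R_{\od}^{-1}\ch N,\qquad
\chi_{\ev}(N):=e^{\rho_{\ev}}R_{\ev}\ch N .$$
Thus $\chi(M(\lambda))=e^{\lambda+\rho}$ and
$\chi_{\ev}(M_{\ev}(\lambda))=e^{\lambda+\rho_{\ev}}$.

\subsubsection{Linkage}\label{linkage}
Fix $\lambda$ of level $k$. We write $\xi\succeq\eta$ if $\eta$ is obtained from
$\xi$ by a chain (possibly empty) of reflections $r_\alpha$ with
$\alpha\in\Delta(\lambda)^+$, each of which strictly lowers the weight. Since
$k$ is non-critical, the Kac--Kazhdan theorem (\cite{KK}, Thm.~2) gives
\begin{equation}\label{KK}
\begin{aligned}
{}[M(\lambda):L(\nu)]\ne0\ &\Longrightarrow\ \lambda+\rho\succeq\nu+\rho,\\
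[M_{\ev}(\lambda):L_{\ev}(\nu)]\ne0\ &\Longrightarrow\
\lambda+\rho_{\ev}\succeq\nu+\rho_{\ev}.
\end{aligned}
\end{equation}
For $\fg$ this rests on the super version of the Shapovalov determinant formula
(\cite{GK1}, Sect.~1.2). There an odd root $\gamma$ contributes only if
$(\lambda+\rho)(\gamma^\vee)$ is an odd integer, and this condition means that
$2\gamma\in\Delta(\lambda)$. Indeed, for a real even root $\alpha$ one has
$\rho(\alpha^\vee)\in\frac12+\ZZ$ if $\alpha/2$ is a root, and
$\rho(\alpha^\vee)\in\ZZ$ otherwise.

Inverting the unitriangular matrices of multiplicities, we see that
$\chi(L(\lambda))$ is $e^{\lambda+\rho}$ plus a combination of terms $e^\eta$
with $\eta\prec\lambda+\rho$. The same holds for
$\chi_{\ev}(L_{\ev}(\lambda))$, with $\rho_{\ev}$ in place of $\rho$.

\subsubsection{Blocks}\label{blocks}
Let $N$ be a $\fg_{\ev}$-module in $\CO$ with weights in $\lambda+\ZZ\Sigma$.
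By~\cite{DGK}, Thm.~4.2, it is a direct sum of $\fg_{\ev}$-submodules
$N^\Theta$, indexed by the $W(\lambda)$-orbits $\Theta\subset\fh^*$, such that
$\mu+\rho_{\ev}\in\Theta$ for every subquotient $L_{\ev}(\mu)$ of $N^\Theta$.
By~\ref{linkage}, $\chi_{\ev}(N^\Theta)$ is the part of $\chi_{\ev}(N)$
supported on $\Theta$.

\section{Restriction to the even part}\label{restr}

\subsection{}\label{coeff}
\begin{stmt}{Lemma}
Let $\lambda\in\Adm_{\ev}$ and let $N$ be $M(\lambda)$ or $L(\lambda)$. Let
$\Lambda$ be the dominant weight in $W(\lambda)(\lambda+\rho)$. For every
$w\in W(\lambda)$, the coefficient of $e^{w(\Lambda+\sigma)}$ in
$\chi_{\ev}(N)$ is equal to the coefficient of $e^{w\Lambda}$ in $\chi(N)$.
\end{stmt}
\begin{proof}
One has $\chi_{\ev}(N)=S\,\chi(N)$, where $S:=e^\sigma R_{\od}$. The series $S$
is $W$-invariant. Indeed, for $\alpha\in\Pi\setminus\{2\eps_\ell\}$ the
reflection $r_\alpha$ fixes $\sigma$ and permutes the positive odd roots, while
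$r_{2\eps_\ell}$ fixes $e^\sigma(1+e^{-\eps_\ell})$ and permutes the positive
odd roots other than $\eps_\ell$. The highest term of $S$ is $e^\sigma$. So
$e^{w\sigma}$ has coefficient $1$ in $S$, and $w^{-1}\tau\le\sigma$ for every
$\tau$ in the support of $S$.

Suppose that $w(\Lambda+\sigma)=\eta+\tau$, with $\eta$ in the support of
$\chi(N)$ and $\tau$ in the support of $S$. By~\ref{linkage},
$\eta\in W(\lambda)\Lambda$, so $w^{-1}\eta\le\Lambda$ by~(D). The sum of the
inequalities
$$w^{-1}\eta\le\Lambda,\qquad w^{-1}\tau\le\sigma$$
is an equality. Hence $\eta=w\Lambda$ and $\tau=w\sigma$, and the claim follows.
\end{proof}

\subsection{}\label{summand}
\begin{stmt}{Proposition}
If $\lambda\in\Adm$, then $M_{\ev}(\lambda)$ is a direct summand of the
$\fg_{\ev}$-module $M(\lambda)$.
\end{stmt}
\begin{proof}
Here $\Lambda=\lambda+\rho$, and its stabilizer in $W(\lambda)$ is trivial
by~(D). Let $\Theta:=W(\lambda)(\Lambda+\sigma)$. Since
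$\chi(M(\lambda))=e^\Lambda$, Lemma~\ref{coeff} gives
$$\chi_{\ev}(M(\lambda)^\Theta)=e^{\Lambda+\sigma}=e^{\lambda+\rho_{\ev}}.$$
Thus the summand $M(\lambda)^\Theta$ has the character of $M_{\ev}(\lambda)$. In
particular, it contains the highest weight vector of $M(\lambda)$. By the PBW
theorem this vector generates a copy of $M_{\ev}(\lambda)$, which must be all of
$M(\lambda)^\Theta$.
\end{proof}

\subsection{}\label{converse}
\begin{stmt}{Proposition}
If the highest weight of every simple $\fg_{\ev}$-subquotient of $L(\lambda)$
lies in $\Adm_{\ev}$, then $\lambda\in\Adm$.
\end{stmt}
\begin{proof}
One of these subquotients is $L_{\ev}(\lambda)$, so $\lambda\in\Adm_{\ev}$. It
remains to show that $(\lambda+\rho|\beta)>0$ for $\beta\in\Pi(\lambda)$. Take
$\Lambda$ as in Lemma~\ref{coeff}, and set
$$\xi:=\Lambda+\sigma,\qquad\Theta:=W(\lambda)\xi,\qquad
T:=L(\lambda)^\Theta .$$
By~(\ref{sigmadom}), $\xi$ is dominant.

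We first show that $\lambda+\rho$ is dominant. Write $\lambda+\rho=w\Lambda$
with $w\in W(\lambda)$. By Lemma~\ref{coeff}, $e^{w\xi}$ has coefficient $1$ in
$\chi_{\ev}(T)$, so $T\ne0$. Let $L_{\ev}(\mu)$ be a subquotient of $T$. Then
$\mu\in\Adm_{\ev}$ and $\Delta(\mu)=\Delta(\lambda)$, so $\mu+\rho_{\ev}$ is a
dominant element of $\Theta$. By~(D) it is equal to $\xi$, whence
$\mu=\Lambda-\rho\ge\lambda$. But $\mu$ is a weight of $L(\lambda)$, so
$\mu=\lambda$. Since $\dim L(\lambda)_\lambda=1$, we conclude that
\begin{equation}\label{T}
\lambda+\rho=\Lambda,\qquad \lambda+\rho_{\ev}=\xi,\qquad
\ch T=\ch L_{\ev}(\lambda).
\end{equation}

Now suppose that $(\Lambda|\beta)=0$ for some $\beta\in\Pi(\lambda)$. Then
$r_\beta\Lambda=\Lambda$. By Lemma~\ref{coeff} and~(\ref{T}), the coefficient of
$e^{r_\beta\xi}$ in $\chi_{\ev}(L_{\ev}(\lambda))$ is $1$. Note that
$r_\beta\xi<\xi$, since $\lambda\in\Adm_{\ev}$. By~(\ref{KK}),
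$$e^\xi=\chi_{\ev}(M_{\ev}(\lambda))=
\sum_{\eta\preceq\xi}m_\eta\,\chi_{\ev}(L_{\ev}(\eta-\rho_{\ev})),
\qquad m_\xi=1,\quad m_\eta\ge0 .$$
Only the summands with $\xi\succeq\eta\succeq r_\beta\xi$ can involve
$e^{r_\beta\xi}$. The difference $\xi-r_\beta\xi$ is a multiple of the simple
root $\beta$ of $\Delta(\lambda)$, so a descending chain from $\xi$ to
$r_\beta\xi$ uses no reflection other than $r_\beta$. Hence $\eta=\xi$ or
$\eta=r_\beta\xi$. Comparing the coefficients of $e^{r_\beta\xi}$, we get
$0=1+m_{r_\beta\xi}$, which is impossible.
\end{proof}

\section{Arakawa's Theorem for $\osp(1|2\ell)^{(1)}$}\label{arakawa}

\subsection{Affine vertex superalgebras}\label{vertex}
Let $V^k(\fg)$ be the universal affine vertex superalgebra of level $k$. As a
$\fg$-module, it is a highest weight module of highest weight $k\Lambda_0$. Its
maximal proper submodule $I$ is an ideal, and
$V_k(\fg):=V^k(\fg)/I=L(k\Lambda_0)$. The even currents generate a vertex
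subalgebra $V^k(\fg_{\ev})$. In the same way, it has a maximal ideal $I_{\ev}$
and a simple quotient $V_k(\fg_{\ev})$.

Every $N\in\CO$ is a $V^k(\fg)$-module, with fields
$Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. For $a\in V^k(\fg_{\ev})$, the operators
$a_{(n)}$ are expressed through the action of $\fg_{\ev}$, so they commute with
$\fg_{\ev}$-homomorphisms. For $J\subset V^k(\fg)$ we set
$$J\cdot N:=\operatorname{span}\{a_{(n)}v\mid a\in J,\ n\in\ZZ,\ v\in N\}.$$
Thus $N$ is a $V_k(\fg)$-module if and only if $I\cdot N=0$, and it is a
$V_k(\fg_{\ev})$-module if and only if $I_{\ev}\cdot N=0$.

On $L(\lambda)$ the element $d$ differs from the Sugawara operator $-L_0$ by a
scalar. So $L(\lambda)$ is a simple $V^k(\fg)$-module, and as such it depends
only on $\lambda$ modulo $\CC\delta$. In~\cite{GS} this ambiguity is removed by
requiring that $d=-L_0$; we will not need to impose this condition.

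\subsubsection{}\label{ThmAr}
By~\ref{Adm}, the Main Theorem of~\cite{A} applies to $\fg_{\ev}$ at level $k$.
We use the following part of it. The finiteness assertion goes back
to~\cite{KW2}, see~\cite{A}, Sect.~3.

\smallskip
\begin{stmt}{Theorem (Arakawa)}
For $\mu$ of level $k$, one has $I_{\ev}\cdot L_{\ev}(\mu)=0$ if and only if
$\mu\in\Adm_{\ev}$. The set $\Adm_{\ev}/\CC\delta$ is finite.
\end{stmt}

\subsection{}\label{local}
\begin{stmt}{Lemma}
For every $N\in\CO$, the subspace $I_{\ev}\cdot N$ is a $\fg$-submodule.
\end{stmt}
\begin{proof}
This subspace is $\fh$-stable, because $I_{\ev}$ is spanned by weight vectors.
Take $a\in I_{\ev}$, $v\in N$ and $x\in\dot\fg$, and put
$x(u)=\sum_n(xt^n)u^{-n-1}$. By locality, for some $m\ge0$,
$$(z-u)^m\,x(u)Y(a,z)v=(z-u)^m\,Y(a,z)x(u)v .$$
The coefficients of the right-hand side lie in $I_{\ev}\cdot N$. Let $F$ be the
series $x(u)Y(a,z)v$ with its coefficients reduced modulo $I_{\ev}\cdot N$. Then
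$(z-u)^mF=0$. The powers of $z$ in $F$ are bounded from below. If $F$ had a
non-zero lowest term $F_s(u)z^s$, then $(z-u)^mF$ would have the non-zero lowest
term $(-u)^mF_s(u)z^s$. Hence $F=0$, that is, all vectors $(xt^n)a_{(j)}v$ lie
in $I_{\ev}\cdot N$.
\end{proof}

\subsection{}\label{simples}
\begin{stmt}{Proposition}
For $\lambda$ of level $k$, one has $I_{\ev}\cdot L(\lambda)=0$ if and only if
$\lambda\in\Adm$.
\end{stmt}
\begin{proof}
If $I_{\ev}$ annihilates $L(\lambda)$, then it annihilates each simple
$\fg_{\ev}$-subquotient of $L(\lambda)$. Theorem~\ref{ThmAr} and
Proposition~\ref{converse} give $\lambda\in\Adm$.

Conversely, let $\lambda\in\Adm$. By Proposition~\ref{summand} there is a
surjective $\fg_{\ev}$-homomorphism $M(\lambda)\to L_{\ev}(\lambda)$. Since
$\lambda\in\Adm_{\ev}$, Theorem~\ref{ThmAr} shows that its kernel contains
$I_{\ev}\cdot M(\lambda)$. By Lemma~\ref{local}, $I_{\ev}\cdot M(\lambda)$ is
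therefore a proper $\fg$-submodule of $M(\lambda)$. So its image
$I_{\ev}\cdot L(\lambda)$ in $L(\lambda)$ is zero.
\end{proof}

\subsection{}\label{semisimple}
The next lemma is standard, cf.~\cite{DGK} and~\cite{GK2}.

\smallskip
\begin{stmt}{Lemma}
Let $N\in\CO$. If the highest weight of every simple subquotient of $N$ lies in
$\Adm$, then $N$ is completely reducible.
\end{stmt}
\begin{proof}
Assume first that $N$ is a highest weight module, of highest weight $\lambda$.
If $L(\nu)$ is a subquotient of $N$, then, by~(\ref{KK}), $\nu+\rho$ and
$\lambda+\rho$ lie in one $W(\lambda)$-orbit. Both are dominant, so
$\nu=\lambda$. Since $\dim N_\lambda=1$, the module $N$ is simple.

Next, consider an extension $0\to L(\nu)\to E\to L(\lambda)\to0$ in $\CO$ with
$\lambda,\nu\in\Adm$. Passing to the contragredient dual if necessary, we may
assume that $\nu\not>\lambda$. Then a preimage in $E_\lambda$ of the highest
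weight vector of $L(\lambda)$ is singular. By the first step it generates a
simple submodule, so the extension splits.

In general, a weight vector of $N$ generates a finite-dimensional module over
the Borel subalgebra. Hence it generates a $\fg$-module which has a finite
filtration with highest weight quotients. By the two steps above, this module is
completely reducible. Thus $N$ is a sum of simple submodules.
\end{proof}

\subsection{}\label{main}
\begin{stmt}{Theorem}
Let $\fg=\osp(1|2\ell)^{(1)}$ and let $k$ be an admissible level. For a
$\fg$-module $N\in\CO$ of level $k$ the following conditions are equivalent:

{\rm(i)} $N$ is a $V_k(\fg)$-module;

{\rm(ii)} $N$ is a $V_k(\fg_{\ev})$-module;

{\rm(iii)} $N$ is a direct sum of modules $L(\lambda)$, where $\lambda$ is
admissible and $\Delta(\lambda)\cong\Delta(k\Lambda_0)$.

\noindent In particular, the $V_k(\fg)$-modules in $\CO$ are completely
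reducible. The number of isomorphism classes of simple ones is finite.
\end{stmt}
\begin{proof}
Condition (ii) passes to subquotients and to direct sums. So (ii) and (iii) are
equivalent by Proposition~\ref{simples} and Lemma~\ref{semisimple}.

Consider the submodule $J:=I_{\ev}\cdot V^k(\fg)$ of $V^k(\fg)$
(Lemma~\ref{local}). Since $k\Lambda_0\in\Adm$, Proposition~\ref{simples} gives
$J\subset I$. The highest weight module $V^k(\fg)/J$ satisfies (ii), hence
(iii), so it is simple. Therefore
$$I=I_{\ev}\cdot V^k(\fg).$$
Since $a=a_{(-1)}|0\rangle$, we get $I_{\ev}\subset I$, so (i) implies (ii).
Conversely, if $Y(a,z)$ vanishes on $N$, then so does every field
$Y(a_{(n)}a',z)$ with $a'\in V^k(\fg)$, because it is the $n$-th product of the
fields $Y(a,z)$ and $Y(a',z)$. So (ii) implies (i).

Finally, $\Adm/\CC\delta$ is a subset of the finite set $\Adm_{\ev}/\CC\delta$.
\end{proof}

\subsection{Remarks}

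\subsubsection{}
No character formula was used above, but one follows at once. For
$\lambda\in\Adm$, the hypothesis of Proposition~\ref{converse} holds,
so~(\ref{T}) is valid. Combining it with Lemma~\ref{coeff} and with the
Kac--Wakimoto formula~\cite{KW1}
$\chi_{\ev}(L_{\ev}(\lambda))=\sum_{w\in W(\lambda)}\det(w)\,
e^{w(\lambda+\rho_{\ev})}$, we obtain
$$\chi(L(\lambda))=\sum_{w\in W(\lambda)}\det(w)\,e^{w(\lambda+\rho)}.$$
This recovers~\cite{GS}, Prop.~4.2.1, for these weights.

\subsubsection{}
The inclusion $\Adm\subset\Adm_{\ev}$ can be strict. Take $\ell=1$ and
$k=-\frac54$. Modulo $\CC\delta$, the set $\Adm_{\ev}$ consists of the eight
weights $k\Lambda_0+(r-1-\frac{3s}{4})\eps_1$ with $r=1,2$ and $s=0,1,2,3$. The
corresponding base is $\{2\eps_1+s\delta,\ (4-s)\delta-2\eps_1\}$, and
admissibility for $\fg$ amounts to $s+1<2r<s+3$. So only $k\Lambda_0$ and
$k\Lambda_0-\frac12\eps_1$ lie in $\Adm$.

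\section{Index of Notations}
\noindent
\ref{roots}\quad $\fg$, $\fg_{\ev}$, $\Sigma$, $\Pi$, $W$, $\le$;\qquad
\ref{weyl}\quad $\rho$, $\rho_{\ev}$, $\sigma$;

\noindent
\ref{adm}\quad $\Delta(\lambda)$, $\Pi(\lambda)$, $W(\lambda)$, $\Adm$,
$\Adm_{\ev}$, dominant weight, (D);

\noindent
\ref{catO}\quad $\CO$, $M(\lambda)$, $L(\lambda)$, $M_{\ev}(\lambda)$,
$L_{\ev}(\lambda)$, $\chi$, $\chi_{\ev}$, $\succeq$, $N^\Theta$;

\noindent
\ref{vertex}\quad $V^k(\fg)$, $V_k(\fg)$, $I$, $I_{\ev}$, $J\cdot N$.

\end{document}
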